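\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\lr}[1]{\left(#1\right)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\HO}{HO}
\DeclareMathOperator{\Op}{P}

\title[A Short Proof of the Level Spacing Theorem]{A Short Proof of the
Level Spacing Theorem for Radial Perturbations of the Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck and Hanin described how an energy level of the isotropic harmonic
oscillator splits, as a function of angular momentum, under a slowly
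varying radial perturbation. We give a short proof of their theorem. Two
angular momenta are compared directly by means of the three-term
recurrence for Laguerre polynomials, with no perturbation series,
hypergeometric functions or Agmon estimates. The argument also sharpens
the error terms and gives the individual spacings for the lower half of
the angular momenta.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the way a degenerate energy level of the isotropic
harmonic oscillator breaks up under a small radial perturbation. The
operators in question are
\[
\Op_\hbar(\ep):=\HO_\hbar+\ep\hbar V(\abs{x}^2),\qquad
\HO_\hbar:=-\frac{\hbar^2}{2}\Delta_{\R^d}+\frac{\abs{x}^2}{2},\qquad d\ge2.
\]
The eigenvalue $E=\hbar(n+d/2)$ of $\HO_\hbar$ is shared by the angular
momenta $\ell=n,n-2,\dots$, and for $\ep>0$ it splits into energies
$E^V_{\ell,n}(\ep)$. Beck and Hanin \cite[Theorem 1]{BH} located these
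energies when $V$ is slowly varying. This told them which spherical
harmonics dominate a quasimode far out in the forbidden region, and hence
how large its nodal set is there. The difficulty is that the
$\ell$-dependent part of the error must be small relative to $\ell^2/n^2$.
For bounded $\ell$, one has to resolve spacings of order $\hbar^3$ under a
perturbation of order $\hbar$.

The only earlier proof we know is the one in \cite[\S\S4--7]{BH}. It
expands the eigenvalue in $\ep$ to an order that grows with $n$, and
replaces $V$ by a polynomial in every term using Agmon estimates and an
induction. The matrix elements are then written as ${}_3F_2$ sums, whose
asymptotics show that the terms linear in $\ell/n$ cancel.

Two other lines of work are nearby. The distribution of eigenvalues within
a cluster has been studied since Weinstein \cite{W}, and for the oscillator
by Guillemin--Uribe--Wang \cite{GUW}. The order of the levels, for
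potentials that are convex or concave in $\abs{x}^2$, is treated by
Grosse--Martin \cite{GM}. We use neither.

Our proof starts from the fact that multiplication by $\abs{x}^2$ is
tridiagonal in the radial eigenbasis of $\HO_\hbar$. If that basis is
labelled by energy, then $\ell$ enters only the off-diagonal entries, and
only through $\ell(\ell+d-2)$. In the rows near energy $E$, the matrix for
$\ell$ is therefore within $O(\ell^2/n^2)$ of the matrix for the lowest
angular momentum, and no cancellation has to be found. An exact identity
transfers this to the eigenvalues. The distant rows do no harm because the
identity involves two eigenvectors, each of which is $O(1/n)$ there.

The tools are familiar. Functions of banded matrices were estimated through
polynomial approximation by Demko--Moss--Smith \cite{DMS} and Benzi--Golub
\cite{BG}. Jacobi matrices whose entries are close near the $n$th row are
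compared, for a different purpose, by Breuer--Duits \cite{BD}. The exact
identity, \eqref{E:HF} below, is known as the integral Hellmann--Feynman
formula \cite{KP}. What we need of these ideas is proved here.

\section{Statement of Results}
Fix $E>0$ and write
\[
\hbar_n:=\frac{E}{n+d/2},\qquad \Lambda_\ell:=\ell(\ell+d-2).
\]
Let $\Op_{\hbar,\ell}(\ep)$ be the operator on $L^2(\R_+,r^{d-1}dr)$ by
which $\Op_\hbar(\ep)$ acts in angular momentum $\ell$. At $\ep=0$ its
eigenvalues are $\hbar(q+d/2)$, $q=\ell,\ell+2,\dots$, all simple. If
$\norm{V}_{L^\infty}\le1$, then by the min--max principle each moves by at
most $\ep\hbar$, so they remain simple for $0\le\ep<1$. Call $\ell$
\emph{admissible} if $0\le\ell\le n$ and $\ell\equiv n\pmod 2$. For such
$\ell$, the continuation $E^V_{\ell,n}(\ep)$ of $E$ is the unique
eigenvalue of $\Op_{\hbar_n,\ell}(\ep)$ with
\begin{equation}\label{E:minmax}
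\abs{E^V_{\ell,n}(\ep)-E}\le\ep\hbar_n.
\end{equation}

\begin{definition}\label{D:slow}
A function $V\in C^\infty([0,\infty),\R)$ is \emph{$\delta$-slowly varying
in the allowed region for energy $2E$} if $V(0)=V'(0)=0$,
$\norm{V}_{L^\infty}\le1$, and
\[
\frac{\delta^2}{2}\le\abs{V''(0)}\le\delta^2,\qquad
\sup_{0\le r\le\sqrt{4E}}\frac{\abs{V^{(k)}(r^2)}}{k!}\le\delta^k
\quad(k\ge3).
\]
\end{definition}

\begin{theorem}\label{T:Main}
There is an absolute constant $C$ for which the following holds. Let
$E>0$, let $0<\delta\le(8E)^{-1}$, and let $V$ be as in Definition
\ref{D:slow}. For all $n\ge1$, $\ep\in[0,1/2]$ and admissible $\ell$,
\begin{multline}\label{E:main}
E^V_{\ell,n}(\ep)=E+\ep\hbar_nV''(0)\lr{\frac E2-\frac{\hbar_nd}{4}}^2
\left[3+\frac{\Lambda_\ell}{n^2}\bigl(-1+S(\ell,n,\ep)\bigr)+T(n,\ep)\right]\\
+O(\hbar_n^\infty),
\end{multline}
where $T$ is independent of $\ell$ and
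\[
\max\{\abs{S(\ell,n,\ep)},\abs{T(n,\ep)}\}\le CE\delta.
\]
The remainder is at most $2\ep\hbar_n$ in absolute value, and it is zero
once $n$ exceeds a threshold depending only on $d$ and $E\delta$. In
particular, it is $O(\hbar_n^\infty)$ uniformly in $\ell$, $\ep$ and $V$.
\end{theorem}

We reach Theorem \ref{T:Main} through a formula for the spacings
themselves. Here and below, $C$ and the constants implied by $O(\cdot)$ are
absolute, except in $O(\hbar_n^\infty)$.

\begin{theorem}\label{T:Gaps}
There is an absolute constant $C_0$ such that, in the setting of Theorem
\ref{T:Main}, if $n\ge\max\{d,C_0\log(1/(E\delta))\}$ and $m<\ell$ are
admissible with $m\le n/2$, then
\[
E^V_{m,n}(\ep)-E^V_{\ell,n}(\ep)
=\frac{\ep\hbar_n^3V''(0)}{4}\,(\Lambda_\ell-\Lambda_m)\,
\bigl(1+O(E\delta)\bigr).
\]
\end{theorem}

Thus for $\ep>0$, small $E\delta$ and large $n$, the energies with
$\ell\le n/2$ are strictly monotone in $\ell$. In this range they are
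therefore distinct, a property that \cite[Theorem 4]{BH} takes as a
hypothesis.

\subsection{Comparison with the Original Statement}
Theorem \ref{T:Main} is \cite[Theorem 1]{BH} without the assumptions
$\hbar_n<1$ and $\ep\le1/5$, and without the decay condition on $V$ at
infinity. We have also corrected four slips in the arXiv text, to which our
references point. Each correction agrees with the computations in that
paper.
\begin{enumerate}
\item The prefactor is printed there as $(E/2-d/4)^2$. The missing
$\hbar_n$ appears in \cite[\S2.1]{BH}.

\item The printed formula has $\ell^2$ in place of $\Lambda_\ell$, although
the term $(d-2)\ell$ is present in \cite[\S5.3]{BH}. The two forms coincide
for $d=2$, and are equivalent for $\ell\ge(d-2)/(E\delta)$. For $d\ge3$ and
small $\ell$ the change is forced: with $\ell^2$, Theorem \ref{T:Gaps} for
$m=0$, $\ell=2$ would give $S=1-d/2+O(dE\delta)$ for large even $n$, which
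is not small.

\item The printed bound on $S$ and $T$ is $C_2\max\{\delta,\ep\}$. Ours
implies it with $C_2=CE$. The estimates of \cite[\S5]{BH} are also in terms
of $E\delta$, and the factor $E$ cannot be dropped (Remark \ref{R:sharp}).

\item The derivative bounds are printed with $V^{(k)}(r)$ in place of
$V^{(k)}(r^2)$. We impose them on the allowed region
$\abs{x}\le\sqrt{4E}$, as the name of the condition indicates and as
\cite[\S7]{BH} uses them. For $E\le1$ the literal condition implies ours.
For $E>1$ it does not even cover the region $\abs{x}^2\le2E$ in which the
eigenfunctions oscillate.
\end{enumerate}

\section{Background to the Proofs}
From now on we abbreviate
\[
\hbar=\hbar_n,\qquad N=n+\frac d2=\frac E\hbar,\qquad
\kappa=E\delta\le\frac18,\qquad f(t)=V(Et).
\]

\subsection{The Laguerre Recurrence}
For $\alpha>-1$, the orthonormal polynomials $p_j$ of the weight
$\rho^\alpha e^{-\rho}$ on $\R_+$, with positive leading coefficients,
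satisfy
\begin{equation}\label{E:rec}
\rho\,p_j=\sqrt{j(j+\alpha)}\,p_{j-1}+(2j+\alpha+1)\,p_j
+\sqrt{(j+1)(j+1+\alpha)}\,p_{j+1};
\end{equation}
see \cite[(5.1.1), (5.1.10)]{Sz}. Take $\alpha=\ell+(d-2)/2$ and
$q=\ell+2j$. The functions
\[
\psi_{\ell,q}(r)=\sqrt2\,\hbar^{-\ell/2-d/4}\,r^\ell e^{-r^2/2\hbar}\,
p_j(r^2/\hbar)
\]
form the usual orthonormal eigenbasis of $\Op_{\hbar,\ell}(0)$, with
eigenvalues $\hbar(q+d/2)$. In terms of $q$, the coefficients in
\eqref{E:rec} are given by
\[
2j+\alpha+1=q+\frac d2,\qquad 4j(j+\alpha)=\Lambda_q-\Lambda_\ell.
\]

\subsection{One Hilbert Space for All Angular Momenta}
Let $\mathcal H$ be the real Hilbert space with orthonormal basis
$\{e_q: q\ge0,\ q\equiv n \pmod 2\}$, and let $D$ be the self-adjoint
operator with $De_q=(q-n)e_q$. Given an admissible $\ell$, identify
$\psi_{\ell,q}$ with $e_q$ for $q\ge\ell$. Let $X_\ell$ be multiplication by
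$r^2/E$ on the closed span of these vectors, and set
$X_\ell e_q=N^{-1}(q+d/2)e_q$ for the finitely many $q<\ell$. Then $X_\ell$
is self-adjoint and nonnegative, and by \eqref{E:rec} we have for every $q$
\begin{equation}\label{E:Jacobi}
NX_\ell e_q=b^\ell_q\,e_{q-2}+\lr{q+\frac d2}e_q+b^\ell_{q+2}\,e_{q+2},
\qquad b_q^\ell:=\frac12\sqrt{(\Lambda_q-\Lambda_\ell)_+}\,.
\end{equation}
Put $W_\ell=f(X_\ell)$, so that $\norm{W_\ell}\le1$. The operator
$D+\ep W_\ell$ is the direct sum of $\hbar^{-1}(\Op_{\hbar,\ell}(\ep)-E)$
and a finite diagonal matrix. It therefore has the eigenvalue
\[
\lambda_\ell:=\hbar^{-1}\lr{E^V_{\ell,n}(\ep)-E},
\]
and $\abs{\lambda_\ell}\le\ep$ by \eqref{E:minmax}.

The main term of \eqref{E:main} comes from the quadratic part of $f$. By
\eqref{E:Jacobi},
$N^2\norm{X_\ell e_n}^2=N^2+\frac14(\Lambda_n+\Lambda_{n+2}-2\Lambda_\ell)$,
and so
\begin{equation}\label{E:moment}
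\frac{f''(0)}{2}\ip{X_\ell^2e_n}{e_n}
=a\lr{3+\theta_n-\frac{\Lambda_\ell}{n^2}},
\end{equation}
where
\[
a:=\frac{f''(0)\,n^2}{4N^2}=V''(0)\lr{\frac E2-\frac{\hbar d}{4}}^2,
\qquad \theta_n:=\frac{3d}{n}+\frac{d(d+2)}{2n^2}.
\]
Note that $\abs{a}\le\kappa^2/4$, and that $\abs{a}\ge\kappa^2/18$ if
$n\ge d$.

\section{Proof of Theorems \ref{T:Main} and \ref{T:Gaps}}
Let $K=\lfloor n/16\rfloor$. Until the last paragraph of this section we
assume that
\begin{equation}\label{E:large}
n\ge d\qquad\text{and}\qquad 2\lr{3/4}^K\le\kappa^3/n^2.
\end{equation}
As $\kappa\le1/8$, the second condition forces $K\ge3$, and it holds
whenever $n\ge C_0\log(1/\kappa)$ for a suitable absolute $C_0$. For
admissible $m<\ell$ with $m\le n/2$, write
\[
B:=W_\ell-W_m,\qquad \sigma:=\frac{\Lambda_\ell-\Lambda_m}{n^2}.
\]
Since $\Lambda_\ell-\Lambda_m$ is a positive integer, $\sigma\ge n^{-2}$.

\subsection{Step 1}
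We begin with the perturbations in the rows near $n$. Let $\Pi$ be the
orthogonal projection onto the span of the $e_q$ with $\abs{q-n}\le n/8$,
and let $\Pi^\perp=1-\Pi$. The following is proved in \S\ref{S:local}.

\begin{proposition}\label{P:local}
Assume \eqref{E:large}. For every admissible $\ell$,
\begin{equation}\label{E:W}
\norm{W_\ell\Pi}\le C\kappa^2,\qquad
\ip{W_\ell e_n}{e_n}=a\lr{3+\theta_n-\frac{\Lambda_\ell}{n^2}}+O(\kappa^3).
\end{equation}
For admissible $m<\ell$ with $m\le n/2$,
\begin{equation}\label{E:B}
\norm{B\Pi}\le C\kappa^2\sigma,\qquad
\ip{Be_n}{e_n}=-a\sigma+O(\kappa^3\sigma).
\end{equation}
\end{proposition}

\subsection{Step 2}
Next we show that an eigenvector $u_\ell$ of $D+\ep W_\ell$ for
$\lambda_\ell$ is close to a multiple of $e_n$. It satisfies
\begin{equation}\label{E:eig}
Du_\ell=\lambda_\ell u_\ell-\ep W_\ell u_\ell,
\end{equation}
so $\norm{Du_\ell}\le2\ep\norm{u_\ell}\le\norm{u_\ell}$. On the other hand,
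$\norm{Dw}\ge2\norm{w}$ for $w\perp e_n$. Hence $u_\ell$ is not orthogonal
to $e_n$, and we may normalize it as $u_\ell=e_n+w_\ell$ with
$w_\ell\perp e_n$. The component of \eqref{E:eig} orthogonal to $e_n$ gives
\[
\norm{Dw_\ell}\le\ep\norm{W_\ell e_n}+2\ep\norm{w_\ell}
\le\tfrac12\norm{W_\ell e_n}+\tfrac12\norm{Dw_\ell},
\]
that is, $\norm{Dw_\ell}\le\norm{W_\ell e_n}$. In particular
$\norm{w_\ell}\le1/2$, and by \eqref{E:W},
\begin{equation}\label{E:w}
\norm{w_\ell}\le C\kappa^2,\qquad
\norm{\Pi^\perp w_\ell}\le\frac8n\norm{Dw_\ell}\le\frac{C\kappa^2}{n}.
\end{equation}
The component of \eqref{E:eig} along $e_n$ gives
\begin{equation}\label{E:single}
\lambda_\ell=\ep\ip{W_\ell e_n}{u_\ell}
=\ep\ip{W_\ell e_n}{e_n}+O(\ep\kappa^4).
\end{equation}

\subsection{Step 3}
We now compare two angular momenta $m<\ell$ with $m\le n/2$. Pair
\eqref{E:eig} with $u_m$ and subtract the same identity with $\ell$ and $m$
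exchanged. The terms containing $D$ cancel, leaving
\begin{equation}\label{E:HF}
(\lambda_\ell-\lambda_m)\ip{u_\ell}{u_m}=\ep\ip{Bu_\ell}{u_m}.
\end{equation}
On the left, $\ip{u_\ell}{u_m}=1+\ip{w_\ell}{w_m}$ is at least $3/4$ and
equals $1+O(\kappa^4)$. On the right,
\[
\ip{Bu_\ell}{u_m}=\ip{Be_n}{e_n}+\ip{Be_n}{w_\ell+w_m}+\ip{Bw_\ell}{w_m}.
\]
The first term is given by \eqref{E:B}, and the second is
$O(\kappa^4\sigma)$ by \eqref{E:B} and \eqref{E:w}. For the third, write
$B=B\Pi+\Pi B\Pi^\perp+\Pi^\perp B\Pi^\perp$. Since
$\norm{\Pi B}=\norm{B\Pi}$ and $\norm B\le2$,
\[
\abs{\ip{Bw_\ell}{w_m}}
\le2\norm{B\Pi}\norm{w_\ell}\norm{w_m}
+2\norm{\Pi^\perp w_\ell}\norm{\Pi^\perp w_m}
\le C\kappa^6\sigma+\frac{C\kappa^4}{n^2}.
\]
This too is $O(\kappa^4\sigma)$, because $\sigma\ge n^{-2}$. As $\abs a$ is
comparable to $\kappa^2$, we conclude that
\begin{equation}\label{E:gap}
\lambda_\ell-\lambda_m=-\ep a\sigma\,(1+O(\kappa)).
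\end{equation}
Since $a\sigma=\frac14\hbar^2V''(0)(\Lambda_\ell-\Lambda_m)$, this is
Theorem \ref{T:Gaps}.

For Theorem \ref{T:Main}, let $m\in\{0,1\}$ have the parity of $n$. By
\eqref{E:single} and \eqref{E:W},
\[
\lambda_m=\ep a\lr{3-\frac{\Lambda_m}{n^2}+T},\qquad
T=T(n,\ep)=\theta_n+O(\kappa).
\]
Adding \eqref{E:gap} and using $\sigma\le\Lambda_\ell/n^2$, we obtain for
every admissible $\ell$
\begin{equation}\label{E:exact}
\lambda_\ell=\ep a\left[3+\frac{\Lambda_\ell}{n^2}(-1+S)+T\right],
\qquad S=O(\kappa),
\end{equation}
with $S=0$ when $\ell=m$. If in addition $n\ge d/\kappa$, then
$\theta_n\le4\kappa$, and \eqref{E:exact} is \eqref{E:main} with no
remainder.

The values of $n$ not yet covered are bounded in terms of $d$ and $\kappa$.
For these we take $S=T=0$. Since $\abs{\lambda_\ell}\le\ep$ and
$\abs a(3+\Lambda_\ell/n^2)\le\kappa^2$, the remainder is then at most
$2\ep\hbar$. \qed

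\section{Proof of Proposition \ref{P:local}}\label{S:local}
We first show that, for $1\le k\le K$,
\begin{equation}\label{E:powers}
\norm{X_\ell^k\Pi}\le3^k,\qquad
\norm{(X_\ell^k-X_m^k)\Pi}\le k3^k\sigma.
\end{equation}
Let $\Pi'$ be the orthogonal projection onto the span of the $e_q$ with
$\abs{q-n}\le n/4$. The norm of a tridiagonal matrix is at most the sum of
the sup norms of its three diagonals. Since
$b_q^\ell\le\frac12\sqrt{\Lambda_q}\le\frac12(q+\frac d2-1)$, formula
\eqref{E:Jacobi} gives
\[
\norm{X_\ell\Pi'}\le\frac2N\lr{\frac{5n}{4}+\frac d2}\le3.
\]
For $q\ge3n/4$ and $m\le n/2$ we have
$\Lambda_q-\Lambda_m\ge q^2-m^2\ge n^2/4$. The inequality
$\sqrt x-\sqrt{y_+}\le(x-y)/\sqrt x$, valid for $x>0$ and $y\le x$, then
gives $0\le b_q^m-b_q^\ell\le n\sigma$. The main diagonals of $X_\ell$ and
$X_m$ agree, so
\[
\norm{(X_\ell-X_m)\Pi'}\le2\sigma.
\]
Each factor $X_\ell$ or $X_m$ moves the index $q$ by at most $2$. A product
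of at most $K$ of them therefore maps the range of $\Pi$ into that of
$\Pi'$. Now \eqref{E:powers} follows from the last two displays and the
identity
\[
X_\ell^k-X_m^k=\sum_{j=0}^{k-1}X_\ell^{k-1-j}(X_\ell-X_m)X_m^j.
\]

Next we replace $f$ by its Taylor polynomial
$p(t)=\sum_{k=2}^{K-1}c_kt^k$, where $c_k=f^{(k)}(0)/k!$ satisfies
$\abs{c_k}\le\kappa^k$. We have
\[
\abs{f(t)-p(t)}\le2\,(t/4)^K\qquad\text{for all }t\ge0.
\]
Indeed, for $t\le4$ the left side is at most $(\kappa t)^K$ by Taylor's
theorem and Definition \ref{D:slow}. For $t>4$ it is at most
$1+\sum_{k=2}^{K-1}2^{-k}(t/4)^k$. By the spectral theorem for
$X_\ell\ge0$ and \eqref{E:powers},
\begin{equation}\label{E:Taylor}
\norm{(W_\ell-p(X_\ell))\Pi}\le2\cdot4^{-K}\norm{X_\ell^K\Pi}\le2\,(3/4)^K.
\end{equation}

By \eqref{E:large}, this is at most $\kappa^3/n^2$, hence at most both
$\kappa^3$ and $\kappa^3\sigma$. We bound the terms of $p$ of degree at
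least $3$ by \eqref{E:powers}, using
$\sum_{k\ge3}k(3\kappa)^k=O(\kappa^3)$. This gives, in operator norm,
\[
W_\ell\Pi=c_2X_\ell^2\Pi+O(\kappa^3),\qquad
B\Pi=c_2(X_\ell^2-X_m^2)\Pi+O(\kappa^3\sigma).
\]
The norm bounds in \eqref{E:W} and \eqref{E:B} follow from
\eqref{E:powers} with $k=2$, and the two inner products from
\eqref{E:moment}. \qed

\subsection{Remarks on the Error Terms}
Neither remark is needed for the proofs above.

\begin{remark}\label{R:sharp}
The order $E\delta$ in Theorem \ref{T:Main} is sharp. Take
$f(t)=\kappa^2t^2/2+\kappa^3t^3$ on $[0,4]$, cut off smoothly beyond, and
fix $\ep>0$. As $n\to\infty$ through even values, $a\to\kappa^2/4$, and
$\ip{X_0^3e_n}{e_n}\to5/2$ by \eqref{E:Jacobi}. So \eqref{E:single} and
\eqref{E:Taylor} with $\ell=0$ force $T=10\kappa+O(\kappa^2)+o(1)$, however
small $\ep$ is.
\end{remark}

\begin{remark}
The constants in $O(\hbar_n^\infty)$ depend on $\delta$ only because,
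following \cite{BH}, we counted the explicit term $\theta_n$ as part of
$T$. If one asks instead that $T=\theta_n+O(\kappa)$, the remainder is at
most $C_d\,\ep\hbar_ne^{-cn}$, with $c>0$ absolute and $C_d$ depending only
on $d$. To see this we may assume $n\ge\max\{d,48\}$. If \eqref{E:large}
holds, the remainder is zero by \eqref{E:exact}. If it fails, then
$\kappa^3<2n^2(3/4)^K$ is exponentially small, and we take $S=0$,
$T=\theta_n$. The bound $\norm{w_\ell}\le1/2$, the first equality in
\eqref{E:single}, and \eqref{E:powers}, \eqref{E:Taylor} all remain valid.
They give $\abs{\lambda_\ell}\le C\ep(\kappa^2+(3/4)^K)$, while
$\abs a\le\kappa^2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BH}
T.~Beck and B.~Hanin.
\newblock Level spacings and nodal sets at infinity for radial
perturbations of the harmonic oscillator.
\newblock {\em Int. Math. Res. Not.}, 2021(7):5007--5036, 2021.
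arXiv:1708.06434.

\bibitem{BG}
M.~Benzi and G.~H. Golub.
\newblock Bounds for the entries of matrix functions with applications to
preconditioning.
\newblock {\em BIT}, 39:417--438, 1999.

\bibitem{BD}
J.~Breuer and M.~Duits.
\newblock Universality of mesoscopic fluctuations for orthogonal polynomial
ensembles.
\newblock {\em Comm. Math. Phys.}, 342:491--531, 2016. arXiv:1411.5205.

\bibitem{DMS}
S.~Demko, W.~F. Moss, and P.~W. Smith.
\newblock Decay rates for inverses of band matrices.
\newblock {\em Math. Comp.}, 43:491--499, 1984.

\bibitem{GM}
H.~Grosse and A.~Martin.
\newblock {\em Particle Physics and the Schr\"odinger Equation}.
\newblock Cambridge University Press, 1997.

\bibitem{GUW}
V.~Guillemin, A.~Uribe, and Z.~Wang.
\newblock Band invariants for perturbations of the harmonic oscillator.
\newblock {\em J. Funct. Anal.}, 263:1435--1467, 2012.

\bibitem{KP}
H.~J. Kim and R.~G. Parr.
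\newblock Integral Hellmann--Feynman theorem.
\newblock {\em J. Chem. Phys.}, 41:2892, 1964.

\bibitem{Sz}
G.~Szeg\H{o}.
\newblock {\em Orthogonal Polynomials}.
\newblock American Mathematical Society, 4th edition, 1975.

\bibitem{W}
A.~Weinstein.
\newblock Asymptotics of eigenvalue clusters for the Laplacian plus a
potential.
\newblock {\em Duke Math. J.}, 44:883--892, 1977.

\end{thebibliography}
\end{document}
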